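\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\Om}{\Omega}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\co}{\mathrm{const}}
\newcommand{\vol}{\mathrm{vol}\,}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Sp}{\mathbb{S}}
\numberwithin{equation}{section}
\begin{document}
\title{A monotone entropy for Ricci flow with surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This note gives a short proof of the main theorem of [II], Proposition 5.1 there. On a closed oriented three-manifold the Ricci flow with cutoff exists for all time, is noncollapsed and has canonical neighborhoods, with the same parameters for all normalized initial metrics. The precise statement is in 6.1. No result on flows with surgery is quoted; we use only facts about the smooth flow, mostly from [I], and two elementary facts about necks. The flow is Perelman's, for an explicit choice of the cap and the gluing. His definition leaves this choice open, and our proof depends on it. The applications to long time behavior [II, \S 6--8] are not treated here.

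The main obstacle is noncollapsing. In [II], and in the accounts [K-L], [M-T], [Ca-Z], [BBBMP], it comes from reduced volume on a space-time with surgeries. One has to keep the minimizing curves away from the caps, and choose the noncollapsing constant and the canonical neighborhood scale by a joint induction. The closest earlier work is that of Zhang [Z], who used the entropy instead. By Moser iteration and an Agmon estimate for its minimizer, he bounded the entropy lost in a surgery by the volume lost. His constant therefore depends on the volume of the manifold, which the constant in [II] does not.

We add the term $\tau^2\int Ru^2$ to the entropy. The resulting functional is monotone along the smooth flow, and a direct computation (5.2) shows that it loses nothing in a surgery unless $\tau$ is very small. This gives the noncollapsing constant $\exp(-A(1+t)^2)$, known before the other parameters are chosen, with no reduced distance across surgeries and no analysis of minimizers. Brendle [B] used an extra curvature term for a similar purpose in mean curvature flow, and Li [L] studied functionals with an enlarged coefficient of $R$ for the smooth Ricci flow.

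Three other steps are shortened. Curvature at bounded distance is estimated by Laplacian comparison and a single limit, without Aleksandrov spaces (2.1). Blow-up limits are extended backwards by a minimum principle (2.3). The standard solution is handled without rotational symmetry or pseudolocality (3.2). The general plan, the outline of \S 1 and \S 2, and the arguments of 4.3 and 4.5 are Perelman's. Surgery preserving the pinching is due to Hamilton [H 6].

\section*{Notation and terminology}

Manifolds are three-dimensional and oriented, and $B(x,t,s)$ is a metric ball at time $t$. The symbols $\co$ and $O(\cdot)$ refer to constants depending at most on the cap chosen in 3.1. The number $\e>0$ is always sufficiently small.

A \emph{flow with surgery} is a succession of smooth Ricci flows on intervals $[t_i,t_{i+1})$. At time $t_{i+1}$ an open set on which the old metric converges smoothly is identified isometrically with an open set of the new manifold. Points of this set \emph{survive}, the other old points are \emph{removed}, and the other new points are \emph{born}. The flow is \emph{$\ka$-noncollapsed} on the scale $s$ if $\vol B(x,t,s)\ge\ka s^3$ whenever the points of this ball exist and have $|Rm|\le s^{-2}$ on $[t-s^2,t]$. It is \emph{$\xi$-pinched} if the sectional curvature is at least $-\xi$ wherever $R\le\xi^{-1}$.

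Let $g_0(t)=dz^2+(1-2t)g_{\Sp^2}$ be the shrinking unit cylinder, and $g_0=g_0(0)$. An \emph{$\e$-neck} of radius $s$ is an embedded $\Sp^2\times(-\e^{-1},\e^{-1})$ on which $s^{-2}g$ is $\e$-close to $g_0$ in $C^{[1/\e]+1}$. Its \emph{centers} are the points with $z=0$. It is \emph{strong} if its points exist during the preceding time $\e^{-1}s^2$ and the rescaled flow there is $\e$-close to $g_0(t)$. An \emph{$\e$-cap} is an open ball or a punctured $\mathbb{RP}^3$ whose end is an $\e$-neck; the compact complement of the neck is its \emph{core}.

A point $(x,t)$ with $Q=R(x,t)>0$ is \emph{$(\e,C)$-canonical} if the following holds. First, at this point
\begin{equation}
|\nabla R|\le CQ^{3/2},\qquad |\partial_tR|\le CQ^2,
\end{equation}
where $\partial_tR=\Delta R+2|\Ric|^2$. Second, for some $s\le CQ^{-1/2}$ there is an open set $B\supset B(x,t,s)$, whose points are joined to $x$ within $B$ by paths shorter than $(1+2\e)s$, on which $C^{-1}Q\le R\le CQ$, and which is

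(a) a strong $\e$-neck centered at $x$, or

(b) an $\e$-cap with $x$ in its core, or

(c) a component diffeomorphic to $\Sp^3$ or $\mathbb{RP}^3$, with sectional curvature at least $C^{-1}Q$, or

(d) a component that is, after scaling, $\e$-close to a quotient of the round sphere.

\noindent Third, in cases (a)--(c), $\vol B(x,t,s')\ge C^{-1}s'^3$ for $s'\le C^{-1}Q^{-1/2}$.

These conditions imply those of [II, 1.5], up to the values of the constants. If pointed flows converge smoothly and the limit point is $(\e/2,C/2)$-canonical, then the base points are eventually $(\e,C)$-canonical.

We freely use Hamilton's compactness theorem, Shi's local derivative estimates (also up to the initial time, when the initial derivatives are bounded), and the Cheeger--Gromov--Taylor injectivity radius estimate; see [M-T]. We also use existence and uniqueness for complete flows of bounded curvature [S], [C-Z 1], and the following facts.

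(F1) In a complete flow of bounded nonnegative curvature starting at time $t_0$, the quantity $(t-t_0)R$ is nondecreasing at each point [H 3], and $\frac{d}{dt}\dist_t\ge-\co\,(\sup R(\cdot,t))^{1/2}$ [H 4, \S 17].

(F2) Let a connected, possibly incomplete, flow on a time interval $[-b,0]$, $b>0$, have nonnegative sectional curvature and $R>0$. If some sectional curvature vanishes at time $0$, then at each time the kernel of $\Ric$ is a parallel line field [H 2], [M-T, Ch.~4].

(F3) In a complete manifold of nonnegative sectional curvature the radii of $2\e$-necks are bounded away from zero [C-Z 2, \S 2].

(F4) Suppose each point of a connected set $X$ is a center of a $2\e$-neck, or lies in the core of a $2\e$-cap as in (b), with a common constant $C$. Then $X$ lies in a component diffeomorphic to $\Sp^3$, $\mathbb{RP}^3$, $\mathbb{RP}^3\sharp\mathbb{RP}^3$ or $\Sp^2\times\Sp^1$, or in one of the caps, or in a tube, possibly with one of the caps attached at one end. A \emph{tube} is a union, diffeomorphic to $\Sp^2\times\mathbb R$, of a finite or infinite chain of $O(\e)$-necks, each centered near the end of the previous one. The central sphere of any $2\e$-neck lying in a tube separates its ends [M-T, Appendix].

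\section{Ancient solutions}

{\bf 1.1} A \emph{$\ka$-solution} is a complete nonflat flow on $(-\infty,0]$, of bounded nonnegative sectional curvature and $\ka$-noncollapsed on all scales. It is \emph{round} if it is a quotient of the shrinking sphere. We need three results of [I], proved in detail in [K-L].

(i) For fixed $\ka$, the pointed $\ka$-solutions with $R(x,0)=1$ form a compact set [I, 11.7].

(ii) A $\ka$-solution has positive sectional curvature, or is the shrinking cylinder or its $\mathbb Z_2$ quotient, a punctured $\mathbb{RP}^3$. In a noncompact one, for any $\e'>0$, all points outside a compact set are centers of $\e'$-necks [I, 11.3, 11.8].

(iii) Let $l$ be the reduced distance from a point $(x,0)$ of a $\ka$-solution. Then $|\nabla l|^2+R\le\co\cdot l/\tau$, and $\tilde V(\tau)=\int\tau^{-3/2}e^{-l}$ is nonincreasing. A bound $\tilde V\ge v>0$ implies noncollapsing at $(x,0)$ with a constant depending only on $v$. There are points $q(\tau)$ with $l(q(\tau),\tau)\le3/2$, and the flows $\tau^{-1}g(\tau t)$ based at $(q(\tau),-1)$ subconverge, as $\tau\to\infty$, to a nonflat gradient shrinking soliton [I, 7.1--7.3, 11.2].

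\medskip
{\bf 1.2 Lemma.} {\it There is $\ka_0>0$ such that every $\ka$-solution that is not round is a $\ka_0$-solution, and its soliton in (iii) is noncompact.}

{\it Proof.} The soliton has bounded curvature by (i). At time $-1$ it satisfies $\Ric+\nabla^2f=g/2$, where $R+|\nabla f|^2=f$ and $f$ is proper [Ca-Zho].

It cannot be both noncompact and positively curved; here we follow Munteanu and Wang [M-W]. Put $\Delta_f=\Delta-\nabla f\cdot\nabla$. Since $\Delta_fR_{ij}=R_{ij}-2R_{ikjl}R_{kl}$, the least Ricci eigenvalue $\lambda>0$ satisfies $\Delta_f\lambda\le\lambda$ in the barrier sense. Since $\Delta_ff=\frac32-f$, we have $\Delta_ff^{-1}\ge f^{-1}$ on $\{f\ge4\sup R\}$. By the maximum principle $\lambda\ge c/f$ there, for some $c>0$. Now $\nabla R=2\Ric(\nabla f)$ gives $dR/df\ge2c/f$ along the gradient curves of $f$, so $R$ is unbounded, a contradiction.

If the soliton is compact, it is round by [H 1]. Then so is the solution, because the inequalities $\Ric\ge cRg$, $c<1/3$, are preserved forward in time.

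Otherwise, by (ii), the soliton is the cylinder with $R=1$ or its $\mathbb Z_2$ quotient. So for arbitrarily large $\tau$ the ball $B(q(\tau),-\tau,\sqrt\tau)$ has volume at least $\co\cdot\tau^{3/2}$, and $l\le\co$ on it. Hence $\tilde V$ has an absolute positive lower bound. This applies to every base point and time. $\square$

\medskip
{\bf 1.3 Lemma.} {\it For every small $\e$ there is $C$ such that all points of all $\ka$-solutions are $(\e,C)$-canonical.}

{\it Proof.} Round solutions have type (d). For the others, ignore at first the topological requirement in (c), and take counterexamples with $C\to\infty$. By 1.2 and (i) they subconverge to a pointed $\ka_0$-solution $(M,x)$. It suffices to show that $x$ is $(\e/2,C)$-canonical for some $C$.

If $M$ is compact we have (c), and if it is the cylinder we have (a). Otherwise $M$ is the $\mathbb Z_2$ quotient, or is positively curved and hence diffeomorphic to $\mathbb R^3$. By (ii) and (F4) its end is a tube, so a distant neck bounds a cap with $x$ in its core. Far from $x$ the function $\dist(x,\cdot)$ has no local maxima, by Toponogov's theorem, and the size of the neck is negligible compared with its distance from $x$. This gives (b).

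It remains to find the topology of a compact solution that is not round. Its soliton is noncompact, so at some early time no point has type (c) or (d). By (F4) and positivity of the curvature, the manifold is $\Sp^3$ or $\mathbb{RP}^3$. $\square$

\section{Limits at points of large curvature}

{\bf 2.1 Lemma.} {\it For any $C,A$ there are $K<\infty$ and $\xi>0$ with the following property. Let a flow with surgery be $\xi$-pinched. Suppose its slice at time $t$ is complete, and all points of this slice with $R>2$ are $(\e,C)$-canonical. If $R(x,t)\le A$, then $R\le K$ on $B(x,t,A)$.}

{\it Proof.} We may assume $A>2$. If the lemma fails, there is a sequence of flows with $\xi\to0$, containing shortest geodesics of length at most $A$ from points with $R\le A$ to points where $R\to\infty$. We suppress the index. Choose $L\to\infty$ with $2L\le\xi^{-1}$ and with $CL$ less than the curvature at the second endpoint. Take a subsegment $\gamma(s)$, $0\le s\le\ell$, of unit speed, with
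$$L=R(\gamma(0))\ge R(\gamma(s))\ge R(\gamma(\ell))=2CA.$$
The canonical neighborhood of $\gamma(s)$ contains neither endpoint of the original geodesic, so it is not a component. It is not a cap, since a shortest geodesic cannot traverse a neck and come back. Thus it is a strong neck.

Put $\varrho(s)=(2/R(\gamma(s)))^{1/2}$. On this neck $(2/R)^{1/2}$ equals the radius to within one percent, the cross-sections have diameter less than $4\varrho(s)$, and $|\varrho'|\le1/100$. Also $\varrho(0)\to0$, the number $\varrho(\ell)$ is fixed, and $\ell>50\varrho(\ell)$. Let
$$f=\dist(\gamma(0),\cdot),\quad s_0=31\varrho(0),\quad s_1=\ell-31\varrho(\ell),\quad V=\bigcup_sB(\gamma(s),10\varrho(s)).$$
A point $q\in\partial V$ is at distance $10\varrho(s)$ from some $\gamma(s)$. If $\gamma$ extended by $20\varrho(s)$ on both sides of $s$, it would meet the cross-section through $q$, and $q$ would lie in $V$. Hence $f(q)\le s_0$ or $f(q)\ge s_1$. So $U=V\cap\{s_0<f<s_1\}$ is open and closed in $\{s_0<f<s_1\}$. Shortest geodesics from $\gamma(0)$ to $U$ therefore stay in $U\cup\{f\le s_0\}$, where $R\le2L$ and the sectional curvature is at least $-\xi$. By Laplacian comparison,
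$$\nu=2/f+2\sqrt\xi-\Delta f$$
is a nonnegative measure on $U$. Write the image of the volume of $U$ under $f$ as $s^2e^{2\sqrt\xi s}a(s)\,ds$. Testing $\nu$ on functions of $f$, we find that $a$ is nonincreasing and
\begin{equation}
f_*\nu=-s^2e^{2\sqrt\xi s}\,da .
\end{equation}

For $2s_0\le s\le\ell-33\varrho(\ell)$ we have $\varrho(s)<s/30$. The set $U\cap\{|f-s|<\varrho(s)\}$ lies between the balls of radii $\varrho(s)$ and $25\varrho(s)$ about $\gamma(s)$, so its volume is comparable to $\varrho(s)^3$. Therefore, with an absolute $c>0$,
$$c\,a(s+\varrho(s))\le(\varrho(s)/s)^2\le c^{-1}a(s-\varrho(s)).$$
The left inequality bounds $a$ from above on $[3s_0,s_1)$. The right one, at $s=\ell-33\varrho(\ell)$, bounds $a$ away from zero on $(s_0,10\varrho(\ell)]$. Then the left one bounds $\varrho(s)/s$ away from zero on $[2s_0,5\varrho(\ell)]$. All these bounds are uniform along the sequence. Since $s_0\to0$ and $a$ is monotone and bounded, we can choose intervals $[s/2,2s]\subset[3s_0,10\varrho(\ell)]$ on which the oscillation of $a$ tends to zero.

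Scale by $s^{-2}$. The strong necks about $\gamma(s)$ subconverge, on a smaller parabolic neighborhood, to a flow with nonnegative curvature and $R>0$. Near the base point the functions $f/s$ subconverge to a function that we again call $f$. By (2.1), $\Delta f=2/f$ weakly, so $f$ is smooth. As a limit of distance functions it has $|\nabla f|=1$. Bochner's formula and $|\nabla^2f|^2\ge\frac12(\Delta f)^2$ give
$$0=|\nabla^2f|^2+\langle\nabla f,\nabla\Delta f\rangle+\Ric(\nabla f,\nabla f)\ge\Ric(\nabla f,\nabla f).$$
By (F2), $\nabla f$ is parallel. This contradicts $\Delta f=2/f$. $\square$

\medskip
{\bf 2.2} A complete, nonnegatively curved, smooth limit of slices as in 2.1 has bounded curvature. Otherwise it would be noncompact, and the neighborhoods of types (a) and (b) would give arbitrarily thin $2\e$-necks in it, contrary to (F3).

\medskip
{\bf 2.3 Proposition.} {\it Consider flows with surgery on $[-T_n,0]$, $T_n\to\infty$, with complete slices, and points $x_n$ with $R(x_n,0)=1$. Assume that they are $\xi_n$-pinched and $\ka$-noncollapsed on scales below $\xi_n^{-1}$, where $\xi_n\to0$, and that all points with $R>2$ are $(\e,C)$-canonical. Assume also:

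$(*)$ for each $A$ and all large $n$, no point of $B(x_n,0,A)$ was born during $[-A,0]$ and has had $R\le A$ ever since.

\noindent Then a subsequence converges to a $\ka$-solution.}

{\it Proof.} By (0.1) and $(*)$ we have the following extension rule. Suppose the points of $B(x_n,0,D)$ exist on $[t,0]$ with curvature bounded uniformly in $n$, and have $R\le K$ at time $t$, where $K\ge2$. Then for large $n$ they exist and have $R\le2K$ on $[t-(2CK)^{-1},t]$.

Lemma 2.1, this rule and noncollapsing give a complete smooth limit $(M,g(0),x)$ at time $t_0=0$. Its curvature is nonnegative, and bounded by 2.2. If a subsequence converges on $[t_i,0]$ to a flow of bounded curvature, put $K_i=2+\sup R(\cdot,t_i)$. By the rule, a further subsequence converges to such a flow on $[t_{i+1},0]$, where $t_{i+1}=t_i-(4CK_i)^{-1}$. A diagonal subsequence converges on $(-T,0]$, where $-T=\lim t_i$. If $T=\infty$, the limit is a $\ka$-solution by (F1).

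Suppose $T<\infty$, so that $K_i\to\infty$. By (F1), $R\le K_0T/(t+T)$. So distances decrease at a rate at most $\beta(t)=\co\,(K_0T/(t+T))^{1/2}$, which is integrable on $(-T,0]$. Let
$$\psi=(1+\dist_t(x,\cdot)^2)^{1/2},\qquad m(t)=\min_M\,(R+\psi).$$
Since $\Ric\ge0$, we have $\Delta\psi\le3$ in the barrier sense. Thus $\partial_tR\ge\Delta R\ge-3$ at a minimum point, and
$$m(t)\le m(0)+\int_t^0(3+\beta).$$
So each slice has a point of bounded curvature at bounded distance from $x$, with bounds independent of $t$. Apply 2.1 to the approximating points. As distances change by a bounded amount, $R$ is bounded on $B(x,0,D)\times(-T,0]$ for each $D$.

By the rule, a subsequence now converges smoothly on $[-T,0]$. The slice at time $-T$ is complete, so it has bounded curvature by 2.2. By (0.1) the numbers $K_i$ are bounded, a contradiction. $\square$

\section{The cap and its evolution}

{\bf 3.1} Fix a smooth convex function $\theta(z)$ that vanishes exactly for $z\le0$ and has $\theta'=1$ for $z\ge1/4$. Define $z_1$ by $\theta(z_1)=\pi/2$, and put
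$$w=\cos\theta,\qquad g_S=dz^2+w^2g_{\Sp^2},\qquad z\le z_1 .$$
This is a smooth metric on $\mathbb R^3$: a half-cylinder closed by a smoothed hemisphere, with tip $p=\{z=z_1\}$. Its sectional curvature is $k$ on planes containing $\partial_z$ and $1+\tilde k$ on planes tangent to the spheres, where
$$k=-w''/w=\theta'^2+\theta''\tan\theta\ge0,\qquad \tilde k=(1-\theta'^2)\tan^2\theta\ge0.$$
For $z\ge1/4$ we have $k=1$, $\tilde k=0$. Since $\theta\le z\theta'$ for $z\ge0$,
\begin{equation}
(1-w)+|w'|+|w''|\le\co\cdot k .
\end{equation}

The \emph{standard solution} is the maximal complete flow starting at $g_S$ whose curvature is bounded on compact time intervals. Since $R\ge2$, its lifetime $T_S$ is finite, and $\sup R\to\infty$ as $t\to T_S$. Its sectional curvature stays nonnegative, and by (F2) it stays positive at $p$. For $t<0$ we continue it by the cylinder $g_0(t)$, whose points with $z<0$ survive at time $0$.

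\medskip
{\bf 3.2 Lemma.} {\it In the standard solution $\inf R(\cdot,t)\to\infty$ as $t\to T_S$. For every small $\e$ there is $C$ such that all its points with $t\ge0$ are $(\e,C)$-canonical.}

{\it Proof.} By 1.3, choose $C$ so that $\ka$-solutions are $(\e/2,C/2)$-canonical. We claim that all points of sufficiently large curvature are $(\e,C)$-canonical. If not, take $t_n\to T_S$, and among the noncanonical points in $[0,t_n]$ choose one where $R$ exceeds half its supremum over such points. The solution is noncollapsed on small scales by [I, 7.3]. So 2.3 applies to the rescalings about the chosen points, and they are canonical after all.

Suppose the first assertion fails. Then for every large $A$ there are points with $R(x_n,t_n)=A$ and $t_n\to T_S$. By 2.1 and (F1), the flows based at $x_n$ subconverge to a complete flow on $[0,T_S]$. It has bounded curvature by 2.2 and (F1). Its initial metric is $g_S$ or $g_0$, and $g_S$ is excluded by uniqueness and the maximality of $T_S$. So the limit is $g_0(t)$, and $A(1-2T_S)=2$. This cannot hold for every large $A$.

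The points not yet known to be canonical therefore lie in a compact time interval $[0,T_1]\subset[0,T_S)$. On this interval the geometry is bounded, and by compactness and uniqueness the solution tends to $g_0(t)$ as $z\to-\infty$. So the points outside a compact set are centers of strong $\e$-necks. The others lie in the core of a cap $\{z>-D\}$, with $D$ large and fixed. It remains to enlarge $C$. $\square$

\medskip
From now on we fix $\e$, and fix $C$ so that all points of $\ka$-solutions and of the standard solution are $(\e/2,C/2)$-canonical. \emph{Canonical} will mean $(\e,C)$-canonical.

\section{Singular times and the cutoff}

{\bf 4.1} A closed Riemannian manifold is \emph{normalized} if its sectional curvatures lie in $[-1,1]$ and its unit balls have at least half the euclidean volume. Let $X$ be the negative part of the least sectional curvature. The Hamilton--Ivey inequalities
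\begin{equation}
R\ge-\frac6{1+4t},\qquad R\ge2X\big(\log X+\log(1+t)-3\big)\ \text{ where }X>0
\end{equation}
hold for normalized data at $t=0$, and are preserved by the smooth flow from any time on [H 5, \S 4], [M-T, Ch.~4]. They give $|Rm|\le\co\cdot\max(R,1)$. They also show that, for any $\xi$, the flow is $\xi$-pinched after scaling by a sufficiently large factor.

In 4.2--4.4 we consider a flow with surgery on $[0,T)$, with closed slices, that becomes singular at time $T$. We assume that it satisfies (4.1), that it is $\ka$-noncollapsed on scales below one, and that all points with $R\ge r^{-2}$ are canonical, where $r<1$.

\medskip
{\bf 4.2} By (0.1), the function $1/\max(R,r^{-2})$ converges uniformly as $t\to T$. Let $\Om$ be the open set where the limit is positive. On $\Om$ the metrics converge smoothly to a metric $\bar g$ of finite volume, whose scalar curvature $\bar R$ is proper. We regard $(\Om,\bar g)$ as the last slice of the flow. Its points with $\bar R>r^{-2}$ are $(2\e,2C)$-canonical, because their canonical neighborhoods at times close to $T$ stay in a compact subset of $\Om$.

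Let $0<\de<1/2$ and $\rho=\de r$. Let $\Om'$ be the union of the components of $\Om$ containing a point with $\bar R\le\rho^{-2}$. A \emph{horn} is a half $\Sp^2\times[0,\infty)$ of a tube, closed in $\Om$, with $\bar R>\rho^{-2}$ everywhere and $\bar R\le30C^2\rho^{-2}$ on the boundary.

{\bf Claim.} {\it $\Om'$ is the union of a compact set and finitely many disjoint horns.}

Take a regular value $a\in(\rho^{-2},2\rho^{-2})$ of $\bar R$. Each component of $\Om'\cap\{\bar R\ge a\}$ meets the compact surface $\{\bar R=a\}$, so there are finitely many. Let $Y$ be a noncompact one. Since $\bar R$ is unbounded on $Y$, by (F4) it lies in a tube, possibly capped, with an infinite chain of necks. The volume is finite, so $\bar R\to\infty$ in each infinite direction of the chain. As $Y$ contains a point with $\bar R=a$, some neck of the chain has $\bar R<5C^2a$. In each infinite direction take the half-tube starting at the central sphere of the last neck whose center has $\bar R\le10C^2a$. These half-tubes cover $Y$ up to a compact set, and those that meet $Y$ are contained in it. They are the required horns.

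\medskip
{\bf 4.3 Lemma.} {\it Given $\ka,r,\de_*>0$, there is $\bar h>0$ such that for $\de\ge\de_*$ and $h\le\bar h$, every point of a horn with $\bar R=2h^{-2}$ is a center of a strong $\de$-neck of radius $h$ contained in the horn.}

{\it Proof.} Take counterexamples $x_n$ with $h_n\to0$, scale by $h_n^{-2}$, and shift $T$ to $0$. On the horn $\bar R^{-1/2}$ is $C$-Lipschitz, and on its boundary it tends to infinity. So for each $D$ the ball $B(x_n,0,D)$ eventually lies in the horn, with $\bar R$ bounded away from zero. By 2.1, applied just before time $0$, $\bar R$ is also bounded above there, so the ball is precompact. The canonical neighborhoods of its points lie in the horn. By the last assertion of (F4) they are not caps, so they are strong $2\e$-necks.

Hence a subsequence converges at time $0$ to a complete nonnegatively curved manifold. The central sphere through $x_n$ separates the horn, so the limit has two ends. It therefore splits as the product of a line and a closed surface, and has $R\le K$ for some $K$. The strong necks extend the limit to $[-K^{-1},0]$. On this time interval the necks have $R>0$ and $\partial_tR>0$, so the bounds $0<R\le K$ persist.

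The limit slice at time $-K^{-1}$ also splits. So each of its points is a limit of midpoints of longer and longer shortest geodesics. These midpoints are canonical, since $h_n/r\to0$, and as in 2.1 they are centers of strong necks. Thus the limit extends to $[-2K^{-1},0]$, and so on. We obtain a $\ka$-solution with two ends, which is the shrinking cylinder by 1.1(ii). This contradicts the choice of $x_n$. $\square$

\medskip
{\bf 4.4} We now define the \emph{$\de$-cutoff}, for small $\de$. Take $h<\de\rho$ for which the conclusion of 4.3 holds. Remove everything outside $\Om'$. In each horn choose a strong $\de$-neck of radius $h$, with $z$ increasing towards the end of the horn, and remove its central sphere and everything beyond.

To describe the new cap, scale by $h^{-2}$ and let $g$ be the metric of the neck. Fix a cutoff function $0\le\zeta(z)\le1$, equal to $1$ for $z\le1/2$ and to $0$ for $z\ge1$. Attach the ball $\{0\le z\le z_1\}$ with the metric
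\begin{equation}
g^+=\zeta\cdot\big(g-(1-w^2)g_{\Sp^2}\big)+(1-\zeta)(1-2\de)\,g_S .
\end{equation}
It joins $g$ smoothly at $z=0$, and it tends smoothly to $g_S$ as $\de\to0$. We identify the cap, minus its tip, with the part $0\le z<z_1$ of the old neck. Since $g\ge(1-\de)g_0\ge(1-\de)g_S$,
\begin{equation}
g^+\le g\ \text{ everywhere},\qquad g^+\le(1-\de)g\ \text{ for }z\ge1 .
\end{equation}

Write curvature operators as matrices in the frames obtained by orthonormalizing $(\partial_z,e_1,e_2)$, where $e_1,e_2$ are orthonormal on $\Sp^2$. Then
\begin{equation}
Rm^+-Rm=\mathrm{diag}(k,k,\tilde k)+O(\de k),\qquad R^+-R\ge(4-O(\de))\,k .
\end{equation}
For $z\ge1/2$ this is clear, since $k=1$. For $z\le1/2$ we have $g=g_0+e$ and $g^+=g_0+e+q$, where $q=g_S-g_0$. The 2-jets of $e$ and $q$ are $O(\de)$ and $O(k)$, by (3.1). The curvature matrix is a smooth function $F$ of the 2-jet of the perturbation, and $F(e+q)-F(e)-F(q)+F(0)=O(|e||q|)$. This proves (4.4).

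Consider a unit bivector. If the square of its third component is at most $1/2$, then $Rm^+\ge Rm$ on it by (4.4). Otherwise $Rm^+\ge\frac12-O(\de)>0$ on it. Thus $X^+\le X$ and $R^+\ge R>0$, so the cutoff preserves (4.1).

The \emph{Ricci flow with $\de(t)$-cutoff} performs this operation at each singular time and then restarts. We also allow whole components to be deleted at any time. The functions $\de(t)$ and $h(t)$ are required to be bounded away from zero on bounded intervals. Each cut lowers the volume by at least $h^3$, while $\frac{d}{dt}\vol\le6\,\vol$ between surgeries. At each surgery time a horn is cut or a component disappears, and the number of components grows by at most the number of cuts. So surgery times cannot accumulate.

\medskip
{\bf 4.5 Lemma.} {\it Consider a sequence of flows with cutoff, each scaled and shifted so that a cap with $h=1$ is born at time $0$. Suppose a point $y_n$ of this cap exists on $[0,b_n]$ and satisfies $b_nR(y_n,t)\le A$ there. Suppose that on $[0,b_n]$ all cutoffs have $\de\le\de_n\to0$, and $|\partial_tR|\le2CR^2$ wherever $R\ge1$. Then, along a subsequence, $b_n\to b<T_S$, and the flows up to time $b_n$ converge smoothly on compact sets to the standard solution on $(-\infty,b]$.}

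{\it Proof.} For $t\le0$ the convergence follows from 4.4, because the cut is made in a strong $\de_n$-neck. By 3.2, choose $T_1<T_S$ with $T_1\inf R(\cdot,T_1)>A$ in the standard solution. It suffices to prove convergence up to time $\min(b_n,T_1)$, for then the hypothesis on $y_n$ forces $b_n<T_1$. So assume $b_n\le T_1$. Let $K$ bound the scalar curvature of the standard solution on $[0,T_1]$, and put $t_i=\min(i/(8CK),b_n)$. We prove convergence up to time $t_i$ by induction on $i$.

Given convergence up to $t_i$, choose $D_n\to\infty$ so slowly that $\de_nD_n\to0$ and the region $N=\{z>-D_n\}$, which includes the cap, survives to time $t_i$ with $R\le2K$. Its points then have $R\le4K$ until time $t_{i+1}$, as long as they exist. Let $\sigma_n\le t_{i+1}$ be the first time at which a point of $N$ is removed, or $\sigma_n=t_{i+1}$ if there is none. The flows on $N\times[0,\sigma_n]$, with the metric before surgery at time $\sigma_n$, subconverge to a complete flow of bounded curvature starting at $g_S$. By uniqueness it is the standard solution.

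Suppose a point is removed at time $\sigma_n$. Since $N$ is connected and $y_n$ survives, $N$ meets the central sphere of a cut neck. The radius of this neck is bounded below, as $R\le4K$. The diameter of $N$ is at most a fixed multiple of $D_n=o(\de_n^{-1})$. So the neck contains the tip $p$. This is impossible for large $n$, because the sectional curvature of the standard solution at $p$ has a positive lower bound on $[0,T_1]$. $\square$

\section{Entropy and noncollapsing}

{\bf 5.1} For $\tau>0$ and a compactly supported Lipschitz function $u$ with $\int u^2=1$, put
$$E(g,u,\tau)=\int\Big(4\tau|\nabla u|^2+(\tau+\tau^2)Ru^2-u^2\log u^2\Big)dV-\tfrac32(\tau+\log\tau),$$
and let $\mu(g,\tau)=\inf_uE(g,u,\tau)$. Up to an additive constant, $E=\mathcal W+\tau^2\int Ru^2-\frac32\tau$, where $\mathcal W$ is Perelman's entropy.

Let $g$ evolve by the Ricci flow on a closed manifold, let $\tau'=-1$, and let $u^2$ solve the conjugate heat equation. Then $\mathcal W$ is nondecreasing [I, 3.1], and $\frac{d}{dt}\int Ru^2=2\int|\Ric|^2u^2$. Hence
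$$\frac{dE}{dt}\ge\int\Big(\tfrac23\tau^2R^2-2\tau R+\tfrac32\Big)u^2=\tfrac23\int\big(\tau R-\tfrac32\big)^2u^2\ge0 .$$
So $\mu(g(t),t_0-t)$ is nondecreasing between surgeries. At a singular time $T$ we have $\mu(\bar g,\tau)\ge\limsup_{t\to T}\mu(g(t),\tau)$, since test functions on $\Om$ have compact support.

For a disconnected closed manifold, $\mu$ is the minimum of its values on the components. Indeed, if $u$ has masses $a_i$ on the components and $u_i$ are its normalized restrictions, then $E(u)=\sum a_iE(u_i)-\sum a_i\log a_i$. In particular, deleting components does not lower $\mu$.

\medskip
{\bf 5.2 Lemma.} {\it There is a constant $\Lambda\ge1$ such that, for small $\de$, a $\de$-cutoff satisfies $\mu(g^+,\tau)\ge\mu(\bar g,\tau)$ for all $\tau\ge\Lambda\de$.}

{\it Proof.} Let $u$ be a smooth test function on the new manifold. We move the measure $u^2dV^+$ from each cap to the piece of neck that it replaced. On a cap put $\phi=(dV^+/dV)^{1/2}$. Define $v$ on $\Om$ to be $u$ on the surviving part, $\phi u$ on the parts $0\le z<z_1$ of the cut necks, and zero elsewhere. Then $v$ is Lipschitz, has compact support, and $\int v^2dV=1$. We show that each cap makes a nonnegative contribution to $E(g^+,u,\tau)-E(\bar g,v,\tau)$.

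Measure gradients, Laplacians and curvatures in the scaled metrics $g,g^+$ of 4.4. The function $\phi/w-1$ and its first two derivatives with respect to $g$ are $O(\de k)$. This is clear for $z\ge1/2$. For $z\le1/2$ it follows from (3.1), because $\phi/w$ is a smooth function of $g-g_0$ and $w$ that equals $1$ when $g=g_0$ or $w=1$. Also $\Delta_gw=w''|\nabla z|^2+w'\Delta_gz=-kw+O(\de k)$. Therefore
\begin{equation}
\frac{\Delta_g\phi}{\phi}=-k+O\Big(\frac{\de k}w\Big),\qquad\log\phi^2\ge-\co\cdot\frac kw .
\end{equation}
Since $\nabla\phi=0$ at $z=0$ and $\phi=0$ at $z=z_1$, integration by parts over the cap gives
$$\int|\nabla v|_g^2\,dV=\int\Big(|\nabla u|_g^2-\frac{\Delta_g\phi}{\phi}u^2\Big)dV^+ .$$
So the contribution of the cap, multiplied by $h^2/\tau$, is
$$\int\Big[4\big(|\nabla u|_{g^+}^2-|\nabla u|_g^2\big)+\Big(4\frac{\Delta_g\phi}\phi+(1+\tau)(R^+-R)+\frac{h^2}\tau\log\phi^2\Big)u^2\Big]dV^+ .$$
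The term $-4k$ coming from (5.1) cancels the term $4k$ coming from (4.4). What remains is a gain of about $4\tau k$, due to the extra term in $E$, and it pays for the errors. Indeed, $h^2/\tau\le\de$, since $h\le\de\le\tau$. Put $Z=\{z\ge1\}$. By (4.3), (4.4) and (5.1), the last integral is at least
\begin{equation}
4\de\int_Z|\nabla u|^2_{g^+}\,dV^++\int\Big(3\tau-\frac{c_1\de}w\Big)k\,u^2\,dV^+
\end{equation}
for a constant $c_1$.

Outside $Z$ the function $1/w$ is bounded. Up to the factor $1-2\de$, $(Z,g^+)$ is a fixed ball in the unit three-sphere, on which $k=1$ and $1/w\in L^2$. By H\"older's inequality and the compactness of the embedding $H^1\subset L^4$,
$$c_1\int_Z\frac{u^2}w\le\co\,\|u\|_{L^4(Z)}^2\le4\int_Z|\nabla u|^2_{g^+}+\co\int_Zu^2 .$$
Thus (5.2) is at least $(3\tau-\co\cdot\de)\int ku^2dV^+$, which is nonnegative for $\tau\ge\Lambda\de$. $\square$

\medskip
The smaller values of $\tau$ are handled by a Sobolev inequality, as in [Z].

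\medskip
{\bf 5.3 Lemma.} {\it Let $(M,g)$ be closed with $R\ge-6$, let $0<s\le1$, and put $\omega=(R+7s^{-2})^{-1/2}$. Suppose that, for some $c>0$, each ball $B(x,c\,\omega(x))$ is $2$-bi-Lipschitz to a euclidean ball by the exponential map, and $c\le\omega/\omega(x)\le c^{-1}$ on it. Then for all $\tau>0$}
$$\mu(g,\tau)\ge-A(c)-7\tau s^{-2}-6\tau^2-2\tau .$$

{\it Proof.} A Vitali argument covers $M$ by balls $B_i=B(x_i,c'\omega(x_i))$, where $c'\le c$ and the multiplicity of the cover depend only on $c$. Summing the euclidean Sobolev inequalities of these balls gives
$$\|u\|_6^2\le\sum_i\|u\|^2_{L^6(B_i)}\le A'(c)\,Y/\tau,\qquad Y=\tau\int\big(4|\nabla u|^2+\omega^{-2}u^2\big).$$
By Jensen's inequality, $\int u^2\log u^2\le\frac32\log\|u\|_6^2$. Hence
$$E\ge Y-\tfrac32\log(A'Y)-7\tau s^{-2}-6\tau^2-\tfrac32\tau,$$
and $Y-\frac32\log Y$ is bounded below. $\square$

\medskip
{\bf 5.4 Proposition.} {\it There are constants $A_0,A$, depending only on $C$, and numbers $\de_1(r,T)>0$, with the following property. Consider a flow with cutoff with normalized initial data. Suppose that for each singular time $t'$ at which a cutoff has been made there are $r$ and $T\ge t'$ such that all earlier points with $R\ge r^{-2}$ are canonical, $\rho=\de r$, and $\de\le\de_1(r,T)$. Then for all $t$ and all $\tau>0$
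\begin{equation}
\mu(g(t),\tau)\ge-A_0(1+t+\tau)^2 .
\end{equation}
Moreover, whenever $s\le1$ and $R\le s^{-2}$ on $B(x,t,s)$,}
\begin{equation}
\vol B(x,t,s)\ge e^{-A(1+t)^2}s^3 .
\end{equation}

{\it Proof.} First, (5.3) implies (5.4) at the same time, by the usual argument [I, 4.1], [K-L, \S 13]. Write $V(s)=\vol B(x,t,s)$. Halve $s$ until $V(s)\le9V(s/2)$; this takes finitely many steps and does not increase $V(s)/s^3$. Let $u$ be proportional to the cutoff that is $1$ on the ball of radius $s/2$ and decreases linearly to $0$ at distance $s$. By Jensen's inequality $-\int u^2\log u^2\le\log V(s)$, so $E(g,u,s^2)\le146+\log(V(s)/s^3)$. This gives (5.4), with $A$ determined by $A_0$.

Lemma 5.3 with $s=1$ gives (5.3) at $t=0$. By 5.1, (5.3) is preserved by the smooth flow and by deletions, and it passes to $\bar g$. By 5.2 it survives a cutoff for $\tau\ge\Lambda\de$. On components without new caps it survives for all $\tau$. So it suffices to verify the hypothesis of 5.3 on a component with new caps, for $s^2=\Lambda\de$ and with $c$ depending only on $C$. By induction on the surgeries we may use (5.4) before the cutoff. There are three kinds of points $x$.

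If $x$ lies in the part $z\ge-1$ of a capped neck, the metric near $x$ is close to $h^2g_S$, and $\omega$ is comparable to $h$ because $h\le s$.

Suppose $x$ is elsewhere and $R(x)\ge4r^{-2}$. By (0.1), $R$ is comparable to $R(x)$ on the ball of radius $R(x)^{-1/2}/(4C)$, and this ball misses the new caps. The point $x$ is $(2\e,2C)$-canonical in a noncompact component of $\Om$, so it is not of type (d). The volume bound in the definition and (4.1) bound the injectivity radius below on the scale $R(x)^{-1/2}\ge\omega(x)$, in terms of $C$ alone.

Finally, suppose $R(x)\le4r^{-2}$. Then $R\le16r^{-2}$ on the ball of radius $r/(4C)$. By (4.1) and (5.4), a ball about $x$ of some radius $i(r,T)<r/(4C)$ is $2$-bi-Lipschitz to a euclidean ball by the exponential map. Choose $\de_1$ so small that $s\le i(r,T)$. Then the hypothesis holds at $x$ with an absolute constant.

Thus $c$, and with it $A_0$, does not depend on $r$, $T$ or the earlier surgeries. $\square$

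\section{Existence for all time}

{\bf 6.1 Theorem.} {\it For every sufficiently small $\e$ there are constants $C,A$ and positive nonincreasing functions $r(t),\bar\de(t)<\e^2$ with the following property. Take any normalized initial metric, and any function $0<\de(t)<\bar\de(t)$ that is bounded away from zero on bounded intervals. Then the Ricci flow with $\de(t)$-cutoff is defined on $[0,\infty)$, possibly becoming empty, and has finitely many surgeries on each bounded interval. It satisfies the pinching estimate (4.1) and the noncollapsing estimate (5.4), and every point with $R(x,t)\ge r(t)^{-2}$ is $(\e,C)$-canonical.}

\medskip
The sequences of [II, 5.1] are obtained by evaluating these functions at the times $2^j\e$. If, as in [II], components are deleted once they are $\e$-close to round, then type (d) does not occur.

\medskip
{\bf 6.2 Lemma.} {\it For each $T$ there are $r_2(T),\de_2(T)>0$ with the following property. Consider a flow with cutoff on $[0,\bar t]$, $\bar t\le T$, with normalized initial data, satisfying (5.4). Let $Q=R(\bar x,\bar t)\ge r_2(T)^{-2}$, and suppose all points with $R>2Q$ are canonical. Suppose that each cutoff during $[\bar t-1,\bar t]$ has $\de\le\de_2(T)$, and has radius $h$ so small that $|\partial_tR|\le2CR^2$ at all points of the flow with $R\ge h^{-2}$. Then $(\bar x,\bar t)$ is canonical.}

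{\it Proof.} Take counterexamples with $r_2,\de_2\to0$. Normalized data have bounded curvature for a definite time, so $Q\bar t\to\infty$. Scale by $Q$ and shift $\bar t$ to $0$. If $(*)$ holds, then by 2.3 a subsequence converges to a $\ka$-solution.

If $(*)$ fails, then for some $D$, along a subsequence, there are points $y_n\in B(\bar x,0,D)$ that were born during $[-D,0]$ and have had $R\le D$ since. The radius $h$ of the cap in which $y_n$ was born satisfies $h^{-2}\le D$. Rescale so that $h=1$. The distance from $y_n$ to $\bar x$ is then at most $D^{3/2}$, and the age of $y_n$ times its curvature is at most $D^2$. By 4.5, the points $(\bar x,\bar t)$ subconverge to a point of the standard solution.

In both cases the limit point is $(\e/2,C/2)$-canonical, a contradiction. $\square$

\medskip
{\bf 6.3} {\it Proof of the theorem.} Choose a decreasing sequence $r_{(j)}<\min(r_2(j),\e^2)$, $j\ge1$. Then choose a decreasing sequence $\bar\de_{(j)}$ with
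$$\bar\de_{(j)}\le\min\big(\de_1(r_{(j)},j),\ \de_2(j),\ \de_2(j+1),\ r_{(j+1)}/2\big).$$
We also take it so small that 4.4 applies and (0.1) holds on newly attached caps. The latter is possible because $g_S$ satisfies (0.1) with $C/2$. Put $r(t)=r_{(j)}$ and $\bar\de(t)=\bar\de_{(j)}$ on $[j-1,j)$. On this interval choose $h(t)$ by 4.3, with $\de_*=\inf\de(t)$ and with $\ka$ given by (5.4) at time $j$.

Call a point \emph{bad} if $R(x,t)\ge r(t)^{-2}$ and it is not canonical. Suppose the flow has been constructed through a surgery time $t_i$, or that $t_i=0$, and that there are no bad points before $t_i$. Continue it smoothly on $[t_i,t_{i+1})$, up to the next singularity or deletion. By 5.4, the estimate (5.4) holds on $[0,t_{i+1})$.

Suppose there are bad points, and let $t_*\in[j-1,j)$ be the infimum of their times. At time $t_*$ we have $|\partial_tR|\le CR^2$ wherever $R>r_{(j)}^{-2}$: at surviving points by continuity, and on new caps by the choice of $\bar\de$. The slice is compact, so there is $t'$ with $t_*<t'<\min(j,t_{i+1})$ such that $|\partial_tR|\le2CR^2$ wherever $R\ge2r_{(j)}^{-2}$ and $t\le t'$.

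Among the bad points with $t\le t'$, choose one where $R$ exceeds half its supremum over these points. Up to its time, all points of more than twice its curvature are canonical. The cutoffs during the preceding unit of time have $\de\le\de_2(j)$ and $h\le\de\le r_{(j)}/2$. By 6.2 the chosen point is canonical, a contradiction.

So there are no bad points before $t_{i+1}$. If $t_{i+1}$ is a singular time, the assumptions of 4.1 hold, and the cutoff can be performed. Since surgery times do not accumulate, induction on $i$ defines the flow for all time. $\square$

\section*{References}

\noindent [I] G.~Perelman, The entropy formula for the Ricci flow and its geometric applications. arXiv:math/0211159.

\noindent [II] G.~Perelman, Ricci flow with surgery on three-manifolds. arXiv:math/0303109.

\noindent [BBBMP] L.~Bessi\`eres, G.~Besson, M.~Boileau, S.~Maillot, J.~Porti, Geometrisation of 3-manifolds. EMS Tracts in Math. 13 (2010).

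\noindent [B] S.~Brendle, A monotonicity formula for mean curvature flow with surgery. arXiv:1312.0262.

\noindent [Ca-Zho] H.-D.~Cao, D.~Zhou, On complete gradient shrinking Ricci solitons. J. Diff. Geom. 85 (2010), 175--185.

\noindent [Ca-Z] H.-D.~Cao, X.-P.~Zhu, Hamilton--Perelman's proof of the Poincar\'e conjecture and the geometrization conjecture. arXiv:math/0612069.

\noindent [C-Z 1] B.-L.~Chen, X.-P.~Zhu, Uniqueness of the Ricci flow on complete noncompact manifolds. J. Diff. Geom. 74 (2006), 119--154.

\noindent [C-Z 2] B.-L.~Chen, X.-P.~Zhu, Ricci flow with surgery on four-manifolds with positive isotropic curvature. J. Diff. Geom. 74 (2006), 177--264.

\noindent [H 1] R.~S.~Hamilton, Three-manifolds with positive Ricci curvature. J. Diff. Geom. 17 (1982), 255--306.

\noindent [H 2] R.~S.~Hamilton, Four-manifolds with positive curvature operator. J. Diff. Geom. 24 (1986), 153--179.

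\noindent [H 3] R.~S.~Hamilton, The Harnack estimate for the Ricci flow. J. Diff. Geom. 37 (1993), 225--243.

\noindent [H 4] R.~S.~Hamilton, The formation of singularities in the Ricci flow. Surveys in Diff. Geom. 2 (1995), 7--136.

\noindent [H 5] R.~S.~Hamilton, Non-singular solutions of the Ricci flow on three-manifolds. Comm. Anal. Geom. 7 (1999), 695--729.

\noindent [H 6] R.~S.~Hamilton, Four-manifolds with positive isotropic curvature. Comm. Anal. Geom. 5 (1997), 1--92.

\noindent [K-L] B.~Kleiner, J.~Lott, Notes on Perelman's papers. Geom. Topol. 12 (2008), 2587--2855.

\noindent [L] J.~Li, Eigenvalues and energy functionals with monotonicity formulae under Ricci flow. arXiv:math/0701548.

\noindent [M-T] J.~Morgan, G.~Tian, Ricci flow and the Poincar\'e conjecture. Clay Math. Monographs 3 (2007).

\noindent [M-W] O.~Munteanu, J.~Wang, Positively curved shrinking Ricci solitons are compact. arXiv:1504.07898.

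\noindent [S] W.-X.~Shi, Deforming the metric on complete Riemannian manifolds. J. Diff. Geom. 30 (1989), 223--301.

\noindent [Z] Q.~S.~Zhang, Strong non-collapsing and uniform Sobolev inequalities for Ricci flow with surgeries. arXiv:0712.1329.

\end{document}
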